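\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\PP}{\mathrm P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\ls}{\lesssim}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact Decay Rates and Two-Scale Asymptotics of the\\
One-Species Vlasov-Maxwell-Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The large time behavior of the nonlinear one-species Vlasov-Maxwell-Boltzmann (VMB) system near a Maxwellian in $\R^3$ is determined. Optimal decay rates and explicit asymptotic profiles are given for every component of the solution and, for sufficiently smooth data, for spatial derivatives of every order. In particular, the logarithm in the estimate of Li, Yang and Zhong for the electric field is removed, their rate for the density is improved from $t^{-1}$ to $t^{-5/4}$, and the $L^1$ norm of the data need not be small. The decay of the magnetic field is characterized by a generalized vorticity in the whole range from $t^{-3/8}$ to the saturation rate $t^{-7/8}$. Higher derivatives of the density and the energy are shown to decay strictly more slowly than in the linearized system, because of a resonance between the plasma oscillation and the magnetic field.
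\end{abstract}

\tableofcontents

\section{Introduction}

Electrons that collide as hard spheres and move in a uniform background of ions are described by the one-species Vlasov-Maxwell-Boltzmann system
\begin{equation}\label{vmb}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+(E+v\times B)\cdot\nabla_vF=\mathcal Q(F,F),\\
&\partial_tE=\nabla\times B-\int vF\dd v,\qquad \partial_tB=-\nabla\times E,\\
&\nabla\cdot E=\int F\dd v-1,\qquad\nabla\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $F(t,x,v)$ is the distribution function, $E,B$ are the electric and magnetic fields, and
\[
\mathcal Q(F_1,F_2)=\int_{\R^3}\int_{S^2}|(v-v_*)\cdot\omega|\big(F_1(v_*')F_2(v')-F_1(v_*)F_2(v)\big)\dd\omega\dd v_*
\]
with $v-v'=v_*'-v_*=[(v-v_*)\cdot\omega]\omega$.

For two species, global solutions near a Maxwellian are due to Guo \cite{Guo} and Strain \cite{Strain}, and their decay in $\R^3$ to Duan and Strain \cite{DS}. For \eqref{vmb}, Duan \cite{Duan} proved global existence and found the slow linear rate $t^{-3/8}$; see \cite{DuanNSM} for the fluid analogue. Li, Yang and Zhong \cite{LYZ} determined the spectrum of the linearized operator and estimated each component of the nonlinear solution. For data small in $L^1$ and in a weighted $H^7$ space, their Theorem 2.12 gives, among other bounds,
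\begin{equation}\label{old}
\|\nabla^kB\|\ls t^{-\frac38-\frac k4},\qquad
\|\nabla^kE\|\ls t^{-\frac34-\frac k4}\ln t,\qquad
\|\nabla^kn\|\ls t^{-1-\frac k4}\qquad(k=0,1),
\end{equation}
where $n$ is the density perturbation. Later work has treated other collision kernels and diffusive limits \cite{LZ,WZGX,CYZ,LXZ}. For instance, \cite{LXZ} obtains for non-cutoff soft potentials the rate $t^{-(s+k)/4}$, $k\le2$, for the whole solution, with data small in $\dot H^{-s}$, $s<3/2$. To our knowledge the componentwise bounds \eqref{old} have not been improved.

Three questions remain after \cite{LYZ}. The last two bounds in \eqref{old} are weaker than the linear ones, so one may ask whether all components and all derivatives decay at the linear rates. Next, the lower bounds in \cite{LYZ} assume that $|\hat B_0|$ is bounded below near $\xi=0$. An integrable divergence-free field has $\hat B_0(0)=0$, so the true rates for integrable data are left undecided. Finally, no asymptotic profile is given.

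The purpose of this paper is to answer these questions. We show that the solution has two length scales. A plasma oscillation and a heat wave spread over $|x|\sim t^{1/2}$, while the magnetic field spreads over $|x|\sim t^{1/4}$. For integrable data, the fields, the momentum and the microscopic part obey the linear bounds at every order. For the density this is true up to order one, and for the energy up to order three. It is false at every higher order: the magnetic force acting on the oscillating current drives a longitudinal wave resonantly on the scale $t^{1/4}$. We compute this wave, and obtain matching upper and lower bounds for all components. Smallness at low frequency is required only in the norm of $\dot B^{-1/2}_{2,\infty}$.

The proof takes the spectral theory of \cite{LYZ} and the existence theory of \cite{Duan,LYZ} as given. We project the nonlinear system on the eigenvectors and correct each amplitude by a quadratic term, in the spirit of Shatah's normal forms \cite{Shatah}. The corrections are the electromagnetic momentum $E\times B$ for the magnetic modes, the force $(\nabla\times B)\times B$ for the plasma modes, and the kinetic energy of the flow for the thermal mode. A further cancellation comes from parity in $v$.

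Several of these ideas have precedents. The generalized vorticity is familiar from the Euler-Maxwell system \cite{GM}, and the treatment of the Joule term through the momentum equation appears in the energy estimates of \cite{DY,Duan}. Negative Sobolev and Besov norms, without smallness, were used for decay in \cite{GW,SS,XX}. The characterization and the saturation of the magnetic decay parallel the Navier-Stokes results of \cite{Wiegner,FM,Brandolese}.

The paper is organized as follows. The results are stated in Section~\ref{s2}. Section~\ref{s3} recalls the spectrum and refines the description of the eigenvectors. Section~\ref{s4} contains the linear estimates, and the theorems are proved in Section~\ref{s5}.

\section{Main results}\label{s2}

\subsection{Convergence rates}

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=M+\sqrt Mf$. Then $U=(f,E,B)$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
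&\partial_tf+v\cdot\nabla_xf-Lf-E\cdot v\sqrt M=G,\\
&\partial_tE=\nabla\times B-m,\quad\partial_tB=-\nabla\times E,\quad\nabla\cdot E=n,\quad\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where
\[
G=\tfrac12(v\cdot E)f-(E+v\times B)\cdot\nabla_vf+\Gamma(f,f),\qquad
\Gamma(f_1,f_2)=M^{-1/2}\mathcal Q(\sqrt Mf_1,\sqrt Mf_2),
\]
and $Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)=Kf-\nu f$, with $\nu\approx w:=(1+|v|^2)^{1/2}$. Let $\PP_0$ be the orthogonal projection of $L^2_v$ on $\ker L$ and $\PP_1=I-\PP_0$. The density $n$, momentum $m$, energy $q$ and microscopic part $g$ are defined by
\[
f=(n+m\cdot v)\sqrt M+q\chi_4+g,\qquad\chi_4=\frac{|v|^2-3}{\sqrt6}\sqrt M,\qquad g=\PP_1f.
\]
The data $U_0=(f_0,E_0,B_0)$ are always assumed to satisfy $\nabla\cdot E_0=n_0$, $\nabla\cdot B_0=0$ and $M+\sqrt Mf_0\ge0$. Their generalized vorticity is
\[
\Omega_0=B_0+\nabla\times(m_0+E_0\times B_0).
\]

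\noindent\textbf{Notations:} We write $\hat\phi=\int e^{-\ii x\cdot\xi}\phi\dd x$ and $\jx=(1+|\xi|^2)^{1/2}$. The norm of $L^2_x$ or $L^2_{x,v}$ is $\|\cdot\|$, that of $L^p_\xi$ is $\|\cdot\|_p$, and $|\cdot|$ is the Euclidean or the $L^2_v$ norm. The projections along and across $\xi$ are $P_\parallel$ and $P_\perp$. The dot product of complex vectors is bilinear. Set
\[
\|U\|_{X^N}=\sum_{|\alpha|+|\beta|\le N}\|w\partial_x^\alpha\partial_v^\beta f\|+\|(E,B)\|_{H^N},\qquad
[\phi]_\sigma=\sup_{0<\rho\le1}\rho^{-\sigma}\|\hat\phi\|_{L^2(|\xi|\le\rho)}.
\]
Thus $[\cdot]_\sigma$ is the low frequency part of the $\dot B^{-\sigma}_{2,\infty}$ norm. One has $[\phi]_{3/2}\ls\|\phi\|_{L^1}$ and $[\phi]_{1/2}\ls\|\phi\|_{L^{3/2}}$. For $f_0$, ``integrable'' means $f_0\in L^2_v(L^1_x)$.

For $\frac32\le\sigma\le\frac72$ define
\begin{equation}\label{rates}
\begin{aligned}
r_{B,k}&=(1+t)^{-\frac{\sigma+k}4},&
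r_{E,k}&=(1+t)^{-\frac34-\frac k2}+(1+t)^{-\frac{\sigma+k+3}4},\\
r_{m,k}&=(1+t)^{-\frac34-\frac k2}+(1+t)^{-\frac{\sigma+k+1}4},\quad&
r_{n,k}&=(1+t)^{-\frac54-\frac k2}+(1+t)^{-\frac{\sigma+k+5}4},\\
r_{g,k}&=(1+t)^{-\frac54-\frac k2}+(1+t)^{-\frac{\sigma+k+2}4},&
r_{q,k}&=(1+t)^{-\frac34-\frac k2}+(1+t)^{-\frac{\sigma+k+5}4}.
\end{aligned}
\end{equation}
In the three theorems below, $\phi$ is any of $B,m,g,E,n,q$, and $k$ is any integer with $0\le k\le(N-5)/2$.

\begin{thm}\label{T1}
For each integer $N\ge7$ there is $\varepsilon_0>0$ with the following property. Assume that
\begin{equation}\label{hyp}
\varepsilon:=\|U_0\|_{X^N}+[U_0]_{1/2}\le\varepsilon_0,\qquad[U_0]_{3/2}<\infty.
\end{equation}
Let $\frac32\le\sigma\le\frac72$ and $[\Omega_0]_\sigma<\infty$; this is automatic for $\sigma=\frac32$. Put $A_0=\varepsilon+[U_0]_{3/2}+[\Omega_0]_\sigma$. Then the global solution of \eqref{sys} satisfies
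\begin{equation}\label{upper}
\|\nabla^k\phi(t)\|\le CA_0\,r_{\phi,k}(t),\qquad t\ge0,
\end{equation}
where $C$ depends only on $N$, $\sigma$ and an upper bound for $A_0$.

Conversely, if \eqref{hyp} holds and $\|B(t)\|=O(t^{-\sigma/4})$ with $\frac32\le\sigma\le\frac72$, then $[\Omega_0]_\sigma<\infty$.
\end{thm}

\begin{rem}
The hypotheses under which \eqref{old} is proved in \cite{LYZ} imply \eqref{hyp} with $N=7$. Under those hypotheses, Theorem~\ref{T1} gives
\[
\|\nabla^kE\|\ls(1+t)^{-\frac34-\frac k2},\qquad\|\nabla^kn\|\ls(1+t)^{-\frac54-\frac k2},\qquad k=0,1.
\]
The index $\frac12$ in \eqref{hyp} is critical in the following sense. Formally, the slow part of $B$ obeys $\partial_tB+a_3\Delta^2B=\nabla\times((\nabla\times B)\times B)$, and the scaling $B\mapsto\mu^2B(\mu^4t,\mu x)$ of this equation preserves $\dot B^{-1/2}_{2,\infty}$. We do not know whether smallness in this norm can be dropped. The restriction $N\ge2k+5$ is not claimed to be optimal.
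\end{rem}

\subsection{Asymptotic profiles and optimality}

Assume now, in addition to \eqref{hyp}, that
\begin{equation}\label{hyp2}
f_0,E_0\ \text{are integrable},\qquad\hat\Omega_0(\xi)=h(\xi)+o(|\xi|^{\sigma-3/2})\quad(\xi\to0),
\end{equation}
where $h$ is homogeneous of degree $\sigma-\frac32$ and bounded on $S^2$. Let $\Sigma(f)=\int f\,L^{-1}\PP_1(v\otimes v\sqrt M)\dd v$ and $\mathbb T=E\otimes E+B\otimes B+\Sigma(G)$. Define
\begin{align*}
\mathbf a&=\int(E_0+\ii m_0)\dd x+\ii\int_0^\infty e^{-\ii s}\int(nE+m\times B)\dd x\dd s,\\
\mathbf e&=\int q_0\dd x+\tfrac1{\sqrt6}\|(E_0,B_0)\|^2,\\
\mathbb M&=\int\Sigma(f_0)\dd x+\int_0^\infty\!\!\int\mathbb T\dd x\dd s\quad\text{if }\sigma=\tfrac72,\qquad\mathbb M=0\quad\text{if }\sigma<\tfrac72.
\end{align*}
With the constants $a_0,a_3,\gamma_1,\gamma_2$ of Theorem~\ref{spec} below, put
\begin{gather*}
\hat Z=e^{\ii t}\big(e^{-\gamma_1|\xi|^2t}P_\parallel+e^{-\gamma_2|\xi|^2t}P_\perp\big)\mathbf a,\qquad
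\hat\Theta=\mathbf e\,e^{-a_0|\xi|^2t},\qquad
\hat B_\infty=e^{-a_3|\xi|^4t}(h-\xi\times\mathbb M\xi),\\
\mathbf A=(-\Delta)^{-1}\nabla\times B_\infty,\qquad
n_{\rm res}(t,x)=-\tfrac12\re\big(\gamma_1^{-1}Z(t,0)\big)\cdot\mathbf A(t,x).
\end{gather*}
Here $Z$ is the plasma oscillation, $\Theta$ is the heat wave, and $n_{\rm res}$ is the resonant wave. The other profiles are
\begin{gather*}
m_\infty=\im Z+\nabla\times B_\infty,\qquad E_\infty=\re Z-a_3\Delta\nabla\times B_\infty,\\
n_\infty=\nabla\cdot\re Z+n_{\rm res},\qquad q_\infty=\Theta+\sqrt{2/3}\,n_{\rm res},\\
g_\infty=L^{-1}\PP_1\,v\cdot\nabla_x\big(\Theta\chi_4+(\nabla\times B_\infty)\cdot v\sqrt M\big)
+\im\big[(L-\ii)^{-1}\PP_1\,v\cdot\nabla_x(Z\cdot v\sqrt M)\big].
\end{gather*}

\begin{thm}\label{T2}
Assume \eqref{hyp} and \eqref{hyp2} with $\frac32\le\sigma\le\frac72$. Then the time integrals in $\mathbf a$ and $\mathbb M$ converge absolutely, and
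\begin{equation}\label{prof}
\|\nabla^k(\phi-\phi_\infty)(t)\|=o(r_{\phi,k}(t)),\qquad t\to\infty.
\end{equation}
In the single case $\sigma=\frac32$, $h\ne0$, $\phi\in\{n,q\}$, an additional error of at most $C_N\|h\|_\infty^2\,t^{-\frac{13}8-\frac k4}$ has to be allowed in \eqref{prof}.
\end{thm}

\begin{thm}\label{T3}
\textup{(1)} In Theorem~\ref{T2}, suppose that $\mathbf e\ne0$ and that $\re\mathbf a,\im\mathbf a$ are linearly independent. If $\sigma>\frac32$ and the three components of $\mathbf A$ are linearly independent functions, then there are $C_2\ge C_1>0$ such that, for all $\phi,k$ and large $t$,
\begin{equation}\label{two}
C_1r_{\phi,k}(t)\le\|\nabla^k\phi(t)\|\le C_2r_{\phi,k}(t).
\end{equation}
For $\phi\in\{E,n,q\}$ and $k\le1$, this holds without the conditions on $\sigma$ and $\mathbf A$.

\textup{(2)} For every $\sigma\in[\frac32,\frac72]$ there are arbitrarily small data satisfying \eqref{hyp} and \eqref{hyp2} for which \eqref{two} holds for all $\phi,k$. They can be chosen integrable if $\sigma>\frac32$, smooth and compactly supported in $x$ if $\sigma\in\{\frac52,\frac72\}$, and with $\Omega_0=0$ if $\sigma=\frac72$.
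\end{thm}

\begin{rem}
In the linearized system, $\nabla^kn$ and $\nabla^kq$ are $O(t^{-5/4-k/2})$ and $O(t^{-3/4-k/2})$ for every $k$ \cite[Theorem 2.11]{LYZ}. For the nonlinear system with integrable data, these bounds hold when $k\le1$ and $k\le3$, respectively. Taking $\frac32<\sigma<2$ in Theorem~\ref{T3} shows that they fail for each larger $k$. Letting $\sigma\downarrow\frac32$ shows that no exponent in \eqref{upper} with $\sigma=\frac32$ can be improved within the class of integrable data. The example with $\Omega_0=0$ shows that the range $\sigma\le\frac72$ cannot be enlarged.
\end{rem}

\begin{rem}
If $U_0$ is integrable, then $\hat\Omega_0$ is continuous and $\xi\cdot\hat\Omega_0=0$. Hence \eqref{hyp2} holds with $\sigma=\frac32$ and $h=0$, and $\|B(t)\|=o(t^{-3/8})$. If moreover $|x|B_0\in L^1$, then \eqref{hyp2} holds with
\[
\sigma=\tfrac52,\qquad h=\ii\xi\times\mathbf p,\qquad\mathbf p=\int\big(\tfrac12x\times B_0+m_0+E_0\times B_0\big)\dd x.
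\]
So for localized data with $\mathbf p\ne0$ the exact rate of $\|B(t)\|$ is $t^{-5/8}$.
\end{rem}

\section{Spectral analysis}\label{s3}

\subsection{Spectrum structure}

On $\mathcal H=L^2_v\times\mathbb C^3\times\mathbb C^3$, the operator
\[
\mathbb A(\xi)(f,E,B)=\big(Lf-\ii(v\cdot\xi)f+E\cdot v\sqrt M,\ \ii\xi\times B-m,\ -\ii\xi\times E\big)
\]
generates a contraction semigroup $S(t,\xi)$. It preserves $\mathcal H_\xi=\{\ii\xi\cdot E=n,\ \xi\cdot B=0\}$, and it is symmetric for the bilinear form
\[
\langle V,V'\rangle=\int ff'\dd v-E\cdot E'-B\cdot B'.
\]
The map $(f,E,B)\mapsto(f,\frac\xi{|\xi|}\times E,\frac\xi{|\xi|}\times B)$ is an isometry from $\mathcal H_\xi$ onto the space used in \cite{LYZ}. In our variables, Theorems 2.8, 2.9, 4.9 and 4.10 of that paper give the following.

\begin{thm}[\cite{LYZ}]\label{spec}
For every sufficiently small $r_0>0$ and $0<|\xi|\le r_0$, the operator $\mathbb A(\xi)$ has eigenvalues $\lambda_j(|\xi|)$ and uniformly bounded eigenvectors $\Psi_j=(\psi_j,E^j,B^j)\in\mathcal H_\xi$, $-1\le j\le7$, such that $\langle\Psi_i,\Psi_j\rangle=\delta_{ij}$ and
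\begin{align*}
\lambda_1=\overline{\lambda_{-1}}&=\ii-\gamma_1|\xi|^2+o(|\xi|^2),&\lambda_0&=-a_0|\xi|^2+o(|\xi|^2),\\
\lambda_4=\lambda_5=\overline{\lambda_2}=\overline{\lambda_3}&=\ii-\gamma_2|\xi|^2+o(|\xi|^2),&\lambda_6=\lambda_7&=-a_3|\xi|^4+o(|\xi|^4).
\end{align*}
Here $\gamma_l=a_l-\ii b_l$, and $a_0,\dots,a_3,b_1,b_2$ are positive. Let $n^j,m^j,q^j,g^j$ be the components of $\psi_j$. Then $B^j=P_\perp E^j=0$ for $|j|\le1$, and $n^j=q^j=0$ for $j\ge2$. If $\Pi V=\sum_j\langle V,\Psi_j\rangle\Psi_j$ for $|\xi|\le r_0$ and $\Pi=0$ for $|\xi|>r_0$, then
\begin{equation}\label{rem}
|S(t,\xi)(I-\Pi)V|\le Ce^{-ct/\jx}|V|,\qquad V\in\mathcal H_\xi,\ \xi\neq0.
\end{equation}
\end{thm}

We call $j=\pm1,2,3,4,5$ the plasma modes, $j=0$ the thermal mode, and $j=6,7$ the magnetic modes.

\subsection{Asymptotics in low frequency}

From now on $d=\min(|\xi|,1)$. Let $\cV$ be the space with norm $\|w\phi\|_{H^1_v}$. Subscripts ``even'' and ``odd'' refer to $v\mapsto-v$.

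\begin{lem}\label{eig}
Let $\mathcal T_j=\ii(L-\lambda_j)^{-1}\PP_1(v\cdot\xi)$. For small $r_0$, with functions of $v$ measured in $\cV$,
\begin{equation}\label{micro}
g^j=\mathcal T_j\PP_0\psi_j+O(d^2|\PP_0\psi_j|)=O(d|\PP_0\psi_j|).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item For the plasma modes, $B^j=O(d)$, $m^j=-\lambda_jE^j+O(d^2)$ and $q^j=\sqrt{2/3}\,n^j+O(d^2)=O(d)$.
\item After a choice of sign, $\Psi_0=(\chi_4,0,0)+O(d)$. Also $n^0=O(d^2)$, $m^0=O(d^3)$ and $g^0_{\rm even}=O(d^2)$.
\item For the magnetic modes, $E^j=-\lambda_j|\xi|^{-2}\ii\xi\times B^j=O(d^3)$, $m^j=\ii\xi\times B^j+O(d^7)$, $g^j=O(d^2)$ and $g^j_{\rm odd}=O(d^3)$. For $V=(f,E,B)$,
\begin{equation}\label{left}
\langle V,\Psi_j\rangle=-B^j\cdot\big(B+\ii\xi\times m-\xi\times\Sigma(f)\xi\big)+O(d^3|V|).
\end{equation}
\item Up to errors $O(d)$,
\begin{equation}\label{compl}
-E^1\otimes E^1=\tfrac12P_\parallel,\qquad-\sum_{j=4,5}E^j\otimes E^j=\tfrac12P_\perp,\qquad-\sum_{j=6,7}B^j\otimes B^j=P_\perp.
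\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $K:L^2_v\to H^1_v$ is bounded. Put $\eta=v-v_*$ and $\zeta=(|v|^2-|v_*|^2)/|\eta|$. The kernel of $K$ is a linear combination of $|\eta|e^{-(|v|^2+|v_*|^2)/4}$ and $|\eta|^{-1}e^{-(|\eta|^2+\zeta^2)/8}$, see \cite{CIP}. Its gradient is therefore bounded by
\[
C\min(w(v),w(v_*))\,|\eta|^{-2}e^{-c(|\eta|^2+\zeta^2)}.
\]
With either $v$ or $v_*$ fixed, integration over the direction of $\eta$ gains a factor $w^{-1}$. So Schur's test applies.

For $\phi\in\cV$, the function $\phi'=\mathcal T_j\phi$ satisfies $|\phi'|\ls d|w\phi|$, by the spectral gap of $L$, and
\[
\phi'=(\nu+\lambda_j)^{-1}\big(K\phi'-\ii\PP_1(v\cdot\xi)\phi\big).
\]
Hence $\mathcal T_j$ has norm $O(d)$ on $\cV$, and likewise on $\{w\phi\in L^2_v\}$, which contains $\psi_j$. The microscopic part of the eigenvalue equation is $g^j=\mathcal T_j\psi_j$. A Neumann series gives \eqref{micro}.

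The remaining parts of the eigenvalue equation give, with the index omitted,
\begin{gather*}
\lambda B=-\ii\xi\times E,\qquad\lambda E=\ii\xi\times B-m,\qquad n=\ii\xi\cdot E,\\
\lambda n=-\ii\xi\cdot m,\qquad\lambda m=E+O(d),\qquad\lambda q=-\ii\sqrt{2/3}\,\xi\cdot m+O(d|g|).
\end{gather*}
These yield (1). For $j=0$ they give successively $E=O(d)$, $m=-\lambda E=O(d^3)$ and $n=O(d^2)$. The normalization then gives $q^2=1+O(d^2)$. For $j=6,7$ we have $\xi\cdot E=0$, and the first two equations give $E^j$ and $m^j$.

The operator $\mathcal T_j$ reverses parity. Thus $g^0_{\rm even}=\mathcal T_0(m^0\cdot v\sqrt M+g^0_{\rm odd})=O(d^2)$, and $g^j_{\rm odd}=\mathcal T_jg^j_{\rm even}=O(d^3)$ for $j=6,7$. For these last two modes \eqref{micro} reads
\begin{equation}\label{gm}
g^j=\ii L^{-1}\PP_1\big((v\cdot\xi)(v\cdot m^j)\sqrt M\big)+O(d^3),
\end{equation}
which implies \eqref{left}.

Finally, $\langle\Psi_i,\Psi_j\rangle=\delta_{ij}$ gives $-2E^i\cdot E^j=\delta_{ij}+O(d)$ for $i,j\in\{1,4,5\}$, and $-B^i\cdot B^j=\delta_{ij}+O(d)$ for $i,j\in\{6,7\}$. These vectors are bounded, $E^1$ is parallel to $\xi$, and the other four are orthogonal to $\xi$. This proves \eqref{compl}.
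\end{proof}

\section{The linearized system}\label{s4}

\subsection{Semigroup}

The next lemma recovers most of the velocity weight lost in $G$. Put $\theta=1-1/N$.

\begin{lem}\label{smooth}
If $\phi\in L^2_v$ is orthogonal to $\sqrt M$, then
\[
|S(t,\xi)(I-\Pi)(\phi,0,0)|\le C(1+t^{-\theta})e^{-ct/\jx}|w^{-\theta}\phi|.
\]
\end{lem}

\begin{proof}
On $\mathcal H$, the operator $\mathbb A(\xi)$ differs from the direct sum of $-\nu-\ii v\cdot\xi$ and the free Maxwell operator by an operator that is bounded uniformly in $\xi$. Since $e^{-\nu t}\ls(wt)^{-\theta}$ and $\theta<1$, Duhamel's formula gives $|S(t,\xi)(\phi,0,0)|\ls t^{-\theta}|w^{-\theta}\phi|$ for $t\le1$. For $t>1$ use $S(t)=S(t-1)S(1)$ and \eqref{rem}. In both cases, $\Pi$ is bounded and commutes with $S$.
\end{proof}

\subsection{Convergence rates with a source}

All rates will be expressed as powers of $\ell$, where
\[
\ell=\ell(t)=(1+t)^{-1/4},\qquad\Lambda=\tfrac32N\ge\tfrac{21}2.
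\]
A statement with an exponent $a-$ is meant for every exponent less than $a$. A statement with $a+$ is meant for some exponent greater than $a$. For functions $\phi(t,\xi)$ we define three classes by requiring, for every real $k\ge0$,
\begin{align*}
\phi\in\cS^a:&\quad\|d^k\phi\|_2\ls\ell^{a+k}+\ell^{\Lambda-},\\
\phi\in\cS^{a,b}:&\quad\|d^k\phi\|_2\ls\ell^{a+k}+\ell^{b+2k}+\ell^{\Lambda-},\\
\phi\in\cW^p:&\quad\|d^k\phi\|_{L^1(|\xi|\le1)}\ls\ell^{p+k}+\ell^{(\Lambda-3/2)-},\qquad\|\phi\|_{L^2(|\xi|>1)}\ls\ell^{(\Lambda-3/2)-}.
\end{align*}
Clearly $\cS^a\subset\cS^{a,b}\subset\cS^{\min(a,b)}$, $d\,\cS^{a,b}\subset\cS^{a+1,b+2}$ and $d\,\cW^p\subset\cW^{p+1}$. For nonnegative functions,
\begin{equation}\label{leib}
d^k(\phi*\phi')\ls(d^k\phi)*\phi'+\phi*(d^k\phi').
\end{equation}

\begin{lem}\label{prod}
\textup{(1)} If $\|d^k\phi\|_2\ls\ell^{a+k}+\ell^{(\Lambda-3/2)-}$ for all $k\ge0$, then $\phi\in\cW^{a+3/2}$.

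\textup{(2)} If $\phi\in\cS^a$, $\|\phi\|_1+\|\phi\|_2\ls\ell^{3/2-}$ and $\phi'\in\cW^p$ with $p\ge0$, then $\phi*\phi'\in\cS^{a+p}$.
\end{lem}

\begin{proof}
Splitting at $|\xi|=\ell$ gives $\|d^k\phi\|_{L^1(|\xi|\le1)}\ls\ell^{k+3/2}\|\phi\|_2+\ell^{-\eta}\|d^{k+3/2+\eta}\phi\|_2$ for $\eta>0$. The bound on $|\xi|>1$ follows by taking $k$ large. This is (1). By \eqref{leib} and Young's inequality,
\[
\|d^k(\phi*\phi')\|_2\ls\|d^k\phi\|_2\|\phi'\|_{L^1(|\xi|\le1)}+\|\phi\|_2\|d^k\phi'\|_{L^1(|\xi|\le1)}+\|\phi\|_1\|\phi'\|_{L^2(|\xi|>1)},
\]
which gives (2).
\end{proof}

For $\kappa=2,4$ define the early and late parts of a Duhamel integral by
\[
\mathcal E_\kappa H=\int_0^{t/2}e^{-c|\xi|^\kappa(t-s)}|H(s)|\dd s,\qquad
\mathcal L_\kappa H=\int_{t/2}^te^{-c|\xi|^\kappa(t-s)}|H(s)|\dd s.
\]
In the next lemma all functions are restricted to $|\xi|\le1$.

\begin{lem}\label{duh}
\begin{enumerate}
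\item If $[\phi]_\sigma<\infty$ with $\sigma>0$, then $\|d^ke^{-c|\xi|^4t}\hat\phi\|_2\ls\ell^{\sigma+k}$. If $[\phi]_{3/2}<\infty$ and $\|H\|_\infty\ls\ell^{4+}$, then $z=e^{-c|\xi|^2t}|\hat\phi|+\mathcal E_2H$ satisfies $\|d^kz\|_2\ls\ell^{3+2k}$ and $z\in\cW^6$.
\item If $H\in\cS^a$, then $\mathcal L_2H\in\cW^{a-1}$. If $H\in\cS^{a,b}$ with $a,b>7$, then $\mathcal L_2H\in\cS^{a-2,3+}$.
\item Let $0<a\le6$, $H\in\cS^{a+3/2}$ and $\|H\|_\infty\ls\ell^a$. Then $d^2\mathcal L_4H\in\cS^{(a-1/2)-}$. The function $d^2\mathcal E_4H$ belongs to $\cS^{(a-1/2)-}$ if $a\le4$, and to $\cS^{7/2}$ if $a>4$.
\end{enumerate}
\end{lem}

\begin{proof}
We use $\|d^ke^{-c|\xi|^\kappa t}\|_p\ls(1+t)^{-(k+3/p)/\kappa}$, and $\ell(s)\approx\ell(t)$ on $[t/2,t]$. Together with a dyadic summation for the terms with $\hat\phi$, this gives (1), the first claim of (2), and the claims on $\mathcal E_4$.

Below, norms of $H$ are suprema over $[t/2,t]$. For $k\le2$ we have $\|d^k\mathcal L_2H\|_2\ls\ell^{(2k-4)-}\|H\|_2\ls\ell^{(2k+3)+}$. For $k>2$ and small $\eta>0$, we split the integral at $t-s=\ell^{-2}$ and obtain
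\[
\|d^k\mathcal L_2H\|_2\ls\ell^{-\eta}\|d^{k-2+\eta}H\|_2+\ell^\eta\|d^{k-2-\eta}H\|_2
\ls\ell^{a-2+k}+\ell^{b-4-\eta+2k}+\ell^{(\Lambda-\eta)-}.
\]
This proves (2). Finally, $\|d^{k+2}\mathcal L_4H\|_2$ is at most $C\ell^{k-2}\|H\|_2$ if $k<2$, and at most $C\ln(2+t)\|d^{k-2}H\|_2$ if $k\ge2$. This proves (3).
\end{proof}

\section{The nonlinear system}\label{s5}

\subsection{Energy estimates}

By \cite[Theorem 1.4]{Duan}, for $N\ge4$ and small $\|U_0\|_{H^N}$ the system \eqref{sys} has a unique global solution $U\in C([0,\infty);H^N)$, and $\|U(t)\|_{H^N}\ls\|U_0\|_{H^N}$. We use the weighted version \cite[Lemma 6.11]{LYZ},
\begin{equation}\label{energy}
\sup_{t\ge0}\|U(t)\|_{X^N}\ls\varepsilon.
\end{equation}
It also follows from the unweighted one. Indeed, let $\mathcal X$ and $\mathcal Y$ be the sums of $\|w\partial_x^\alpha\partial_v^\beta f\|^2$ and of $\|w^{3/2}\partial_x^\alpha\partial_v^\beta f\|^2$ over $|\alpha|+|\beta|\le N$. The weighted energy identity gives
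\[
\mathcal X'+c\mathcal Y\ls\mathcal X+\|E\|_{H^N}^2+\|U\|_{H^N}\mathcal Y,
\]
and $\mathcal X\le\eta\mathcal Y+C_\eta\|f\|_{H^N}^2$ for every $\eta>0$.

We also use the standard collision estimate \cite[Lemma 6.1]{LYZ}
\begin{equation}\label{gamma}
|w^{\alpha-1}\Gamma(f_1,f_2)|\ls|w^\alpha f_1||f_2|+|f_1||w^\alpha f_2|,\qquad\alpha\ge0,
\end{equation}
and the interpolation inequality
\begin{equation}\label{interp}
\|w^{1/N}\phi\|_{H^1_v}\ls|\phi|^{1-1/l}\|w\phi\|_{H^l_v}^{1/l},\qquad l=1,\dots,N.
\end{equation}
To see \eqref{interp}, put $c_i=\sum_{|\beta|\le i}|w^{i/l}\partial_v^\beta\phi|$. An integration by parts gives $c_i^2\ls c_{i-1}c_{i+1}$, hence $c_1\ls c_0^{1-1/l}c_l^{1/l}$.

\subsection{Equations for the amplitudes}

Let $z_j=\langle\hat U,\Psi_j\rangle$ for $|\xi|\le r_0$, and $z_j=0$ otherwise. Define the nonnegative functions
\begin{gather*}
u=|\hat U|,\qquad u_B=|z_6|+|z_7|,\qquad u_P=\sum_{\rm plasma}|z_j|,\qquad u_D=u_P+|z_0|,\qquad u_R=|(I-\Pi)\hat U|,\\
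f_*=\|w^{1/N}\hat f\|_{H^1_v},\qquad g_*=\|w^{1/N}\hat g\|_{H^1_v},\qquad y=u_D+\jx u_R,\qquad y_1=du_D+\jx u_R.
\end{gather*}
Then $u\approx u_B+u_D+u_R$. Put $J=m-\nabla\times B$. Lemma~\ref{eig} gives
\begin{equation}\label{table}
\begin{aligned}
|\hat B|&\ls u_B+du_D+u_R,&|\hat E|&\ls d^3u_B+u_D+u_R,&|\hat J|&\ls d^7u_B+y,\\
|\hat f|&\ls du_B+u_D+u_R,&|\hat f_{\rm even}|&\ls d^2u_B+u_D+u_R,&|\hat n|&\ls d(u_D+u_R),\\
|\hat g|&\ls d^2u_B+du_D+u_R,\ &|\hat g_{\rm odd}|&\ls d^3u_B+du_D+u_R,\ &|\hat q|&\ls|z_0|+d(u_P+u_R).
\end{aligned}
\end{equation}
For $\hat n$ we used $\hat n=\ii\xi\cdot\hat E$. For $\hat q$ we used $\langle(I-\Pi)\hat U,\Psi_0\rangle=0$.

Since $G\perp\sqrt M$, and $|w^{-\theta}\hat G|\ls u*f_*$ by \eqref{gamma}, Lemma~\ref{smooth} yields
\[
u_R(t)\ls e^{-ct/\jx}u(0)+\int_0^t\big(1+(t-s)^{-\theta}\big)e^{-c(t-s)/\jx}(u*f_*)(s)\dd s.
\]
We use this in the following form. Let $1\le R\le2(1+t)^{1/2}$, $p\ge0$, and let $0\le\mu(\xi)\le\jx^2$ be supported in $|\xi|\le R$. Then
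\begin{equation}\label{R}
\|\mu\,(u*f_*)(s)\|_2\le C_0\ell(s)^p\ \text{ for }s\le t\quad\Longrightarrow\quad\|\mu u_R(t)\|_2\ls(\varepsilon+RC_0)\ell^p.
\end{equation}

The sources for the amplitudes will be bounded in terms of
\begin{gather*}
Q_i=\sum_{l=0}^i(d^lu_B)*(d^{i-l}u_B),\qquad Y=(u_D+u_R)*y,\\
Y_1=(du_B)*y+u_B*y_1+Y,\qquad Y_2=(d^2u_B)*y+(du_B)*y_1+Y.
\end{gather*}
By \eqref{leib}, $dQ_i\ls Q_{i+1}\ls Q_i$ and $d(u*y)+Y_2\ls Y_1\ls u*y$.

\begin{lem}[Normal forms]\label{nf}
Let $\mathbf F_B=(\nabla\times B)\times B$. On $|\xi|\le r_0$ put
\[
\tilde z_j=z_j+m^j\cdot\widehat{E\times B}\quad(j=6,7),\qquad
\tilde z_j=z_j+\lambda_j^{-1}m^j\cdot\hat{\mathbf F}_B\quad(\text{plasma modes}),\qquad\tilde z_0=z_0.
\]
Then $|\tilde z_j-z_j|\ls d(u*u)$, and $H_j=(\partial_t-\lambda_j)\tilde z_j$ satisfies
\begin{align}
H_j&=B^j\cdot(\xi\times\hat{\mathbb T}\xi)+O(d^3(u*u))=O(d^2(u*u))&&(j=6,7),\label{Hm}\\
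H_j&=O(Q_3+u*y)&&(j\le5),\label{Hd}\\
H_j&=m^j\cdot\widehat{J\times B}+O(Q_3+Y_1)&&(\text{plasma modes}).\label{Hp}
\end{align}
Moreover, if $z_0'=z_0-\frac{q^0}{\sqrt6}\widehat{|m|^2}$, then $H_0'=(\partial_t-\lambda_0)z_0'$ satisfies
\begin{equation}\label{Ht}
|H_0'|\ls Q_4+dY_1+Y_2+|\hat n|*|\hat E|*|\hat m|.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathbf F=nE+m\times B$. Computing the moments of $G$, we find
\begin{equation}\label{raw}
(\partial_t-\lambda_j)z_j=m^j\cdot\hat{\mathbf F}+\sqrt{2/3}\,q^j\,\widehat{E\cdot m}+\int\hat Gg^j\dd v.
\end{equation}
Let $\phi\in\cV$ with $\PP_0\phi=0$ and $\|\phi\|_\cV\le1$. The operator $(v\times B)\cdot\nabla_v$ preserves $\ker L$. So \eqref{gamma} with $\alpha=0$, an integration by parts and \eqref{table} give
\begin{equation}\label{G1}
\Big|\int\hat G\phi\dd v\Big|\ls(|\hat f|+|\hat E|)*|\hat f|+|\hat B|*|\hat g|\ls Q_2+u*y.
\end{equation}
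In particular the right side of \eqref{raw} is $O(u*u)$. Both $\Gamma$ and $(v\times B)\cdot\nabla_v$ commute with $v\mapsto-v$. Hence, if $\phi$ is also odd,
\begin{equation}\label{G2}
\Big|\int\hat G\phi\dd v\Big|\ls(|\hat f_{\rm even}|+|\hat E|)*|\hat f|+|\hat B|*|\hat g_{\rm odd}|\ls Q_3+Y_1.
\end{equation}

For the magnetic modes, Maxwell's equations give
\[
\mathbf F+\partial_t(E\times B)=\nabla\cdot(E\otimes E+B\otimes B)-\tfrac12\nabla(|E|^2+|B|^2).
\]
Now \eqref{Hm} follows from $m^j=\ii\xi\times B^j+O(d^7)$, $\lambda_j=O(d^4)$, $q^j=0$ and \eqref{gm}.

For the plasma modes write $\mathbf F=\mathbf F_B+J\times B+nE$. Since $q^j$ and $g^j$ are $O(d)$,
\[
H_j=m^j\cdot\big(\widehat{J\times B}+\widehat{nE}+\lambda_j^{-1}\partial_t\hat{\mathbf F}_B\big)+O\big(d(Q_2+u*y)\big).
\]
We have $\mathbf F_B=\nabla\cdot(B\otimes B)-\frac12\nabla|B|^2$ and $\partial_tB=-\nabla\times E$. Therefore $|\hat{\mathbf F}_B|\ls d(u*u)$ and $|\partial_t\hat{\mathbf F}_B|\ls d(Q_4+u*y)$. Also $|\widehat{nE}|\ls Y_1$ and $|\widehat{J\times B}|\ls Q_7+u*y$. This proves \eqref{Hp} and \eqref{Hd} for these modes.

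For $j=0$, Lemma~\ref{eig}(2), \eqref{G1} and \eqref{G2} show that the first and third terms in \eqref{raw} are bounded by
\[
d^3(Q_1+u*y)+d^2(Q_2+u*y)+d(Q_3+Y_1)\ls Q_4+dY_1.
\]
The second term is $O(Q_4+u*y)$, which proves \eqref{Hd}. With $\mathbb S=\int v\otimes v\sqrt Mf_{\rm even}\dd v$, the momentum equation $\partial_tm+\nabla\cdot\mathbb S=E+\mathbf F$ gives
\[
E\cdot m-\tfrac12\partial_t|m|^2=m\cdot(\nabla\cdot\mathbb S)-nE\cdot m.
\]
The transform of the first term on the right is bounded by $|\hat f|*(d^3u_B+y_1)\ls Q_4+Y_2$. Finally $\lambda_0\widehat{|m|^2}=O(d^2(Q_2+u*y))$, and \eqref{Ht} follows.
\end{proof}

\subsection{Preliminary convergence rates}

Apart from \eqref{energy}, the smallness of $\varepsilon$ is used only in the next lemma.

\begin{lem}\label{crit}
If \eqref{hyp} holds and $\varepsilon_0$ is small, then
\[
\|u\|_2\ls\ell^{3/2-},\qquad\|d^2u\|_2\ls\ell^{7/2-},\qquad\|u\|_1\ls\ell^{3-},\qquad\|f_*\|_1\ls\ell^{8/5-}.
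\]
\end{lem}

\begin{proof}
For dyadic $\rho\le1$ let $\|\cdot\|_{(\rho)}$ be the norm of $L^2(\rho/2<|\xi|\le\rho)$. For $0\le\tau<1$ let $X_\tau=X_\tau(T)$ be the least constant such that, for all $t\le T$ and all $\rho$,
\begin{equation}\label{env}
\begin{gathered}
\|u_B\|_{(\rho)}\le X_\tau\ell^\tau\min(\rho^{1/2},\ell^3\rho^{-5/2}),\qquad
\|u_D\|_{(\rho)}\le X_\tau\ell^\tau\min(\rho^{1/2},\ell^3\rho^{-1}),\\
\|\jx^2u_R\|_2\le X_\tau\ell^{\tau+5/2}.
\end{gathered}
\end{equation}
The right side of \eqref{raw} is bounded, so $X_\tau(T)$ is finite and continuous in $T$. Also $X_0(0)\ls\varepsilon$. Summation over $\rho$ gives
\begin{equation}\label{sum}
\ell^{-1/2}\|u\|_2+\ell^{-5/2}\|d^2u\|_2+\ell^{-2}\|u\|_1+\ell^{-1}\|\jx^2\hat f\|_2\ls X_\tau\ell^\tau.
\end{equation}
Since $N\ge7$, we may use \eqref{energy} and \eqref{interp} with $l=5$ to get
\begin{equation}\label{star}
\|f_*\|_1+\|f_*\|_2\ls(X_\tau+\varepsilon)\ell^{\frac45(\tau+1)},\qquad
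\||\xi|^2f_*\|_{L^2(|\xi|>1)}\ls(X_\tau+\varepsilon)\ell^{\frac45(\tau+\frac52)}.
\end{equation}

Let $0\le\tau'\le\frac12$, $\beta=\tau+\tau'<1$ and $\mathsf X=(X_{\tau'}+\varepsilon)X_\tau$. We claim that
\begin{equation}\label{boot}
X_\beta\le C_\beta\big(\varepsilon+[U_0]_{1/2+\beta}+\mathsf X\big).
\end{equation}

\emph{The amplitudes.} By \eqref{env}, \eqref{sum} and the Cauchy-Schwarz inequality,
\begin{equation}\label{inf}
\|d^2(u*u)\|_\infty+\|Q_2\|_\infty+\|u*(\jx u_R)\|_\infty\ls\mathsf X\ell^{3+\beta}.
\end{equation}
The only term in \eqref{Hd} not covered by \eqref{inf} is $b*u_D$, where $b=u_B+u_D$. For this term,
\begin{align*}
\|b*u_D\|_{(\rho)}&\ls\|b\|_{L^2(|\xi|\le2\rho)}\|u_D\|_{L^1(|\xi|\le\rho)}+\rho^{3/2}\sum_{\rho'>\rho}\|b\|_{L^2(|\xi|\le2\rho')}\|u_D\|_{(\rho')}\\
&\ls\mathsf X\ell^{3+\beta}\Big(\rho+\rho^{3/2}\sum_{\rho'>\rho}\rho'^{-1/2}\Big)\ls\mathsf X\ell^{3+\beta}\rho.
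\end{align*}
Since $3+\beta<4$, for $0<\mu\le1$ we have
\[
\int_0^te^{-c\mu(t-s)}\ell(s)^{3+\beta}\dd s\ls\ell^{3+\beta}\min(\ell^{-4},\mu^{-1}).
\]
Hence the norm $\|\cdot\|_{(\rho)}$ of the Duhamel integral for $\tilde z_j$ is at most
\[
C\mathsf X\rho^{3/2}\ell^{3+\beta}\min(\ell^{-4},\rho^{-4})\quad(j=6,7),\qquad
C\mathsf X\rho\,\ell^{3+\beta}\min(\ell^{-4},\rho^{-2})\quad(j\le5).
\]
The two minima are at most $\ell^{-3}\rho^{-1}$ and $\ell^{-3}\rho^{-1/2}$. So these terms satisfy \eqref{env} with index $\beta$ and constant $C\mathsf X$. The same holds for $\tilde z_j-z_j$, since \eqref{inf} gives $\|d(u*u)\|_{(\rho)}\ls\mathsf X\rho^{1/2}\ell^{3+\beta}$. For the terms $e^{\lambda_jt}\tilde z_j(0)$ we use
\[
\|\tilde z_j(0)\|_{(\rho)}\ls(\varepsilon+[U_0]_{1/2+\beta})\rho^{1/2+\beta},\qquad
e^{-c\rho^4t}\ls(\ell/\rho)^p,\qquad e^{-c\rho^2t}\ls(\ell^2/\rho)^p,
\]
valid for every $p\ge0$.

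\emph{The remainder.} Let $R=2\ell^{-7/10}$. By \eqref{energy}, $\|\jx^2u_R\|_{L^2(|\xi|>R)}\ls\varepsilon R^{-5}\ls\varepsilon\ell^{7/2}$. On $|\xi|\le2$ we apply \eqref{R} with radius $2$ and the bound
\[
\|u*f_*\|_2\le\|u\|_1\|f_*\|_2\ls\mathsf X\ell^{\tau+2+\frac45(\tau'+1)}\le\mathsf X\ell^{\beta+5/2}.
\]
On $2<|\xi|\le R$ we apply \eqref{R} with radius $R$ and the bound
\begin{align*}
\||\xi|^2(u*f_*)\|_{L^2(|\xi|>2)}&\ls\|u\|_1\||\xi|^2f_*\|_{L^2(|\xi|>1)}+\|f_*\|_1\||\xi|^2u\|_{L^2(|\xi|>1)}\\
&\ls\mathsf X\ell^{\tau+\frac52+\frac45(\tau'+1)}\ls R^{-1}\mathsf X\ell^{\beta+5/2}.
\end{align*}
The last step uses $\tau'\le\frac12$. This proves \eqref{boot}.

Taking $\tau=\tau'=0$, a continuity argument gives $X_0\ls\varepsilon$ for all $T$. Taking $(\tau,\tau')=(\frac12,0)$ and absorbing $\mathsf X$, we get $X_{1/2}\ls\varepsilon+[U_0]_{3/2}$. These two steps fix $\varepsilon_0$. Taking finally $\tau=\frac12$ and $\tau'<\frac12$ bounds $X_\beta$ uniformly in $T$ for every $\beta<1$. The lemma follows from \eqref{sum} and \eqref{star}.
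\end{proof}

\begin{lem}\label{tail}
Under the same assumptions, $u\in\cS^{3/2-}$.
\end{lem}

\begin{proof}
Let $k_0$ be the supremum of those $k\le\Lambda-\frac32$ for which $\|d^ku\|_2\ls\ell^{(k+3/2)-}$. Then $k_0\ge2$, and the bound holds for all $k\le k_0$, by interpolation and $d\le1$. It suffices to prove $k_0=\Lambda-\frac32$. Suppose not. Choose $k=k_0+\eta$ and $p=k+\frac32$ with
\[
0<\eta<\tfrac1{10},\qquad2p/N+\eta<3.
\]

We use \eqref{Hm} for $j=6,7$, and \eqref{raw} with right side $O(u*u)$ for $j\le5$. The data contribute $O(\ell^p)$ to $\|d^kz_j\|_2$. Since $\|u*u\|_\infty\ls\ell^{3-}$, the early parts contribute $O(\ell^{(k+5/2)-}+\ell^{(2k+2)-})$. The late parts and the corrections $\tilde z_j-z_j$ contribute at most
\[
C\ln(2+t)\sup_{[t/2,t]}\|d^{k-2}(u*u)\|_2\ls\ln(2+t)\sup_{[t/2,t]}\|u\|_1\|d^{k-2}u\|_2\ls\ell^{(k+5/2)-}.
\]

For $u_R$ take $R=\ell^{-p/N}\le(1+t)^{3/8}$. The region $|\xi|>R$ contributes $O(R^{-N})=O(\ell^p)$. We know that $\|d^ku\|_2\ls\ell^{(p-\eta)-}$. By \eqref{interp} with $l=N$, it follows that $\|d^kf_*\|_2\ls\ell^{\theta(p-\eta)-}$. Therefore
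\[
R\|d^k(u*f_*)\|_2\ls\ell^{(p+3-2p/N-\eta)-}+\ell^{(p+8/5-p/N-\eta)-}\ls\ell^p,
\]
where we used $p/N<\frac32$. By \eqref{R}, $\|d^ku_R\|_2\ls\ell^p$. This contradicts the definition of $k_0$.
\end{proof}

Interpolating between Lemma~\ref{tail} and \eqref{energy}, we obtain
\begin{equation}\label{high}
\||\xi|^ku\|_{L^2(|\xi|>1)}\ls\ell^{\frac32(N-k)-},\qquad0\le k\le N.
\end{equation}
By \eqref{interp}, $\|d^kf_*\|_2\ls\|d^{k/\theta}\hat f\|_2^\theta\,\varepsilon^{1/N}$, and similarly for $g$. Now $\theta\ge\frac67$ and $\theta\Lambda=\Lambda-\frac32$. So Lemma~\ref{prod}(1), with \eqref{high} for $k=1$, gives for $a>0$
\begin{equation}\label{emb}
\hat f\in\cS^a\Rightarrow f_*\in\cW^{\frac67a+\frac32},\qquad
\hat g\in\cS^a\Rightarrow g_*\in\cW^{\frac67a+\frac32},\qquad
u_R\in\cS^a\Rightarrow\jx u_R\in\cW^{a+\frac32}.
\end{equation}
Moreover, \eqref{R} with $R=1$ and \eqref{high} show that
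\begin{equation}\label{R2}
u*f_*\in\cS^a\ \Longrightarrow\ u_R\in\cS^a.
\end{equation}

\subsection{Optimal convergence rates}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use Lemma~\ref{prod} freely. Its size condition holds for every function bounded by $Cu$ or $C(u*u)$. Each estimate is at least linear in the data, and the interpolations are homogeneous of degree one. Hence all constants have the form $CA_0$ stated in the theorem.

\emph{Step 1: first bounds for $u_B$ and $u_R$.} By Lemma~\ref{tail} and \eqref{emb}, $u*f_*\in\cS^{30/7-}$. Thus
\[
u_R\in\cS^{17/4},\qquad\jx u_R\in\cW^{23/4}.
\]
Also $u*u\in\cS^{9/2-}$ and $\|u*u\|_\infty\ls\ell^{3-}$, so that $\tilde z_j-z_j\in\cS^{11/2-}$ for all $j$. By \eqref{Hm} and Lemma~\ref{duh}(3),
\begin{equation}\label{B1}
z_j-e^{\lambda_jt}\tilde z_j(0)\in\cS^{5/2-},\qquad j=6,7.
\end{equation}
For these modes \eqref{left} gives
\begin{equation}\label{B0}
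\tilde z_j(0)=-B^j\cdot\big(\hat\Omega_0-\xi\times\Sigma(\hat f_0)\xi\big)+O\big(d^3(u+u*u)(0)\big).
\end{equation}
Since $\sigma\le\frac72$, Lemma~\ref{duh}(1) yields $e^{\lambda_jt}\tilde z_j(0)\in\cS^\sigma$. Hence $u_B\in\cS^{\min(\sigma,9/4)}$. In particular $Q_3\in\cS^{15/2}$ and $\|Q_3\|_\infty\ls\ell^6$.

\emph{Step 2: first bounds for $u_D$.} By \eqref{Hd},
\[
\|u_D(t)\|_2\ls\ell^3+\int_0^t(1+t-s)^{-3/4}\big(\ell(s)^5+\ell(s)^{3/2-}\|u_D(s)\|_2\big)\dd s.
\]
So a bound $\|u_D\|_2\ls\ell^p$ implies the same bound with $\min(p+\frac14,3)$ in place of $p$. After finitely many iterations,
\begin{equation}\label{Hinf}
\|u_D\|_2\ls\ell^3,\qquad\|u*y\|_\infty+\|H_j\|_\infty\ls\ell^{9/2}\quad(j\le5).
\end{equation}
Hence Lemma~\ref{duh}(1) applies to the data and the early parts of these modes.

Suppose next that $u_D\in\cW^p$ with $p\le\frac{23}4$; this is true for $p=2$. Then $H_j\in\cS^{(p+3/2)-}$, and Lemma~\ref{duh}(2) gives $u_D\in\cW^{p+1/4}$. Iterating, we find $u_D\in\cW^6$ and $H_j\in\cS^{29/4-}$. The second claim of Lemma~\ref{duh}(2) now applies. Together with \eqref{leib} and $\|u_D\|_1\ls\ell^6$, it gives
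\begin{equation}\label{D1}
u_D\in\cS^{5,3}\cap\cW^6,\qquad u_D*u_D\in\cS^{11,9}.
\end{equation}

\emph{Step 3: the magnetic modes.} If $\sigma\ge\frac94$, we now have $u\in\cS^{9/4}$. Then $u*u\in\cS^6$ and $\|u*u\|_\infty\ls\ell^{9/2}$. By Lemma~\ref{duh}(3),
\begin{equation}\label{B2}
z_j-e^{\lambda_jt}\tilde z_j(0)\in\cS^{7/2},\qquad j=6,7,
\end{equation}
and all terms in \eqref{B2} other than the early part belong to $\cS^{4-}$. Hence, for every $\sigma$, we have $u_B\in\cS^\sigma$ and $u\in\cS^{\min(\sigma,3)}$. Putting $\delta=\min(\sigma-\frac32,\frac14)$, we obtain
\begin{equation}\label{Q}
Q_i\in\cS^{2\sigma+3/2+i}\subset\cS^{\sigma+3+i+\delta}.
\end{equation}

\emph{Step 4: the remainder.} By \eqref{table}, $\hat g\in\cS^{\min(\sigma+2,4)}$. So $g_*\in\cW^{9/2}$, and $g_*\in\cW^{19/4}$ if $\sigma\ge2$. Since $f_*\ls|\hat f|+g_*$,
\[
u*f_*\ls Q_1+(du_B)*y+u*(u_D+u_R+g_*).
\]
The last two terms belong to $\cS^{\sigma+17/4}$. By \eqref{R2}, \eqref{emb} and \eqref{D1},
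\begin{equation}\label{R3}
u_R\in\cS^{\sigma+4+\delta},\qquad y\in\cW^6,\qquad y_1\in\cW^7.
\end{equation}

\emph{Step 5: the plasma and thermal modes.} We have $u_R*y\in\cS^{\sigma+10}$ and $u_D*(\jx u_R)\in\cS^{\sigma+17/2}$. With \eqref{D1} and \eqref{R3} this gives
\[
Y,\,Y_2\in\cS^{\sigma+29/4,\,9},\qquad Y_1\in\cS^{\sigma+7,\,9},\qquad u*y\in\cS^{\sigma+6,\,9}.
\]
Since $\hat m\in\cS^{5/2}$ and $\hat E,\hat n\in\cW^6$, the cubic term in \eqref{Ht} belongs to $\cS^{29/2}$. Its supremum is at most $C\|u\|_1\|u\|_2^2\ls\ell^5$. Therefore
\[
H_0'\in\cS^{\sigma+7+\delta,\,9},\qquad\|H_0'\|_\infty\ls\ell^{9/2},\qquad|z_0'-z_0|\ls Q_2+u*y\in\cS^{\sigma+5+\delta,\,9}.
\]
For the plasma modes,
\[
\widehat{J\times B}\in\cS^{\sigma+6,\,9},\qquad Q_3+Y_1\in\cS^{\sigma+6+\delta,\,9},\qquad|\tilde z_j-z_j|\ls Q_1+Y_1\in\cS^{\sigma+4+\delta,\,9}.
\]
Define
\[
z_j^{\rm e}=e^{\lambda_jt}\tilde z_j(0)+\int_0^{t/2}e^{\lambda_j(t-s)}H_j\dd s,\qquad
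I_j=\int_{t/2}^te^{\lambda_j(t-s)}m^j\cdot\widehat{J\times B}\dd s,
\]
where for $j=0$ we use $z_0',H_0'$ in place of $\tilde z_0,H_0$. Lemma~\ref{duh} gives $\|d^kz_j^{\rm e}\|_2\ls\ell^{3+2k}$ for $j\le5$, and
\begin{equation}\label{fine}
I_j\in\cS^{\sigma+4,\,3+},\quad z_j-z_j^{\rm e}-I_j\in\cS^{\sigma+4+\delta,\,3+}\quad(\text{plasma modes}),\qquad
z_0-z_0^{\rm e}\in\cS^{\sigma+5+\delta,\,3+}.
\end{equation}

\emph{Step 6: conclusion.} We have shown that $u_B\in\cS^\sigma$, $u_P\in\cS^{\sigma+4,3}$, $z_0\in\cS^{\sigma+5,3}$ and $u_R\in\cS^{\sigma+4}$. By \eqref{table},
\[
\hat B\in\cS^\sigma,\quad\hat m\in\cS^{\sigma+1,3},\quad\hat g\in\cS^{\sigma+2,5},\quad
\hat E\in\cS^{\sigma+3,3},\quad\hat n\in\cS^{\sigma+5,5},\quad\hat q\in\cS^{\sigma+5,3}.
\]
With \eqref{high}, this gives $\|\nabla^k\phi\|\ls r_{\phi,k}+\ell^{\frac32(N-k)-}$. For $N\ge2k+5$,
\[
\tfrac32(N-k)\ge\tfrac{15}2+\tfrac32k>\tfrac{27}4+\tfrac32k\ge\min\big(5+2k,\tfrac{17}2+k\big).
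\]
So the last term is $o(r_{\phi,k})$, and \eqref{upper} is proved.

For the converse, apply the preceding steps with index $\frac32$. By \eqref{compl}, $u_B\ls|\hat B|+du_D+u_R$. Thus $\|B\|\ls\ell^\sigma$ implies $\|u_B\|_2\ls\ell^\sigma$. By \eqref{B1}, $\|e^{\lambda_jt}\tilde z_j(0)\|_2\ls\ell^{\min(\sigma,9/4)}$ for $j=6,7$. Take $t=\rho^{-4}$ and restrict to $|\xi|\le\rho$. Then \eqref{B0} and \eqref{compl} give $[\Omega_0]_{\min(\sigma,9/4)}<\infty$. If $\sigma>\frac94$, the estimate \eqref{B2} is now available, and the same argument gives $[\Omega_0]_\sigma<\infty$.
\end{proof}

\subsection{Asymptotic profiles}

\begin{proof}[Proof of Theorem~\ref{T2}]
Condition \eqref{hyp2} implies $[\Omega_0]_\sigma<\infty$. It also implies that $\hat U_0$ is bounded near $0$ and that $\hat f_0,\hat E_0$ are continuous. Since $\int\mathbf F_B\dd x=0$,
\begin{equation}\label{conv}
\Big|\int\mathbf F\dd x\Big|\ls\|u\|_2\|(\hat n,\hat J)\|_2\ls A_0^2\ell^{9/2},\qquad
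\|\mathbb T\|_{L^1_x}\ls\|U\|^2\ls A_0^2\ell^6\quad\text{if }\sigma=\tfrac72.
\end{equation}
So $\mathbf a$ and $\mathbb M$ are well defined. As in Step 6 above, the frequencies $|\xi|>r_0$ and all terms of size $\ell^{\Lambda-}$ contribute $o(r_{\phi,k})$.

\emph{Step 1: the scale $|\xi|\sim t^{-1/4}$.} For $j=6,7$ and every $k\ge0$,
\begin{equation}\label{PB}
\|d^k(z_j+B^j\cdot\hat B_\infty)\|_{L^2(|\xi|\le r_0)}=o(\ell^{\sigma+k})+O(\ell^{\Lambda-}).
\end{equation}
If $\sigma<\frac72$, only $e^{\lambda_jt}\tilde z_j(0)$ matters, by \eqref{B1} and \eqref{B2}. Then \eqref{PB} follows from \eqref{B0} by dominated convergence in the variable $t^{1/4}\xi$. If $\sigma=\frac72$, the term with $\Sigma(\hat f_0)$ and the early part also contribute. By \eqref{Hm}, \eqref{conv} and the continuity of $\hat{\mathbb T}(s,\cdot)$, dominated convergence in $(s,t^{1/4}\xi)$ shows that they produce the term with $\mathbb M$.

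\emph{Step 2: the scale $|\xi|\sim t^{-1/2}$.} Let $j\in\{1,4,5\}$. As $\xi\to0$ with $s$ fixed, Lemma~\ref{eig}(1) gives
\[
\tilde z_j(0)=-E^j\cdot\int(E_0+\ii m_0)\dd x+o(1),\qquad H_j(s)=-\ii E^j\cdot\int\mathbf F(s)\dd x+o(1).
\]
For the thermal mode, since $\frac{\mathrm d}{\mathrm ds}\|(E,B)\|^2=-2\int E\cdot m\dd x$,
\[
z_0'(0)\to\int q_0\dd x-\tfrac1{\sqrt6}\|m_0\|^2,\qquad H_0'(s)\to-\tfrac1{\sqrt6}\tfrac{\mathrm d}{\mathrm ds}\|(m,E,B)\|^2.
\]
These sources are $O((1+s)^{-9/8})$ uniformly in $\xi$. Dominated convergence in $(s,t^{1/2}\xi)$ gives
\begin{equation}\label{PD}
z_j^{\rm e}=-E^j\cdot\hat Z+\mathsf r_j,\quad z_0^{\rm e}=\hat\Theta+\mathsf r_0,\qquad
\|d^k\mathsf r_j\|_2=o(\ell^{3+2k}),\quad\|\mathsf r_j\|_1=o(\ell^6),
\end{equation}
with the same bounds for $\mathsf r_0$.

The solution is real and $\mathbb A(-\xi)=\overline{\mathbb A(\xi)}$. So in physical space the modes $-1,2,3$ contribute the complex conjugate of the modes $1,4,5$. By \eqref{compl}, the leading terms in \eqref{PD} for $j=1,4,5$ contribute $\frac12Z$ to $E$ and $\frac1{2\ii}Z$ to $m$ and $J$. Insert \eqref{PB}, \eqref{PD}, \eqref{fine} and \eqref{R3} in $\hat U=\sum z_j\Psi_j+(I-\Pi)\hat U$, and use Lemma~\ref{eig}. This proves \eqref{prof} for $B,m,g,E$.

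The same expansion in $L^1_\xi$ gives
\begin{equation}\label{PJ}
\|J-\im Z\|_{L^\infty_x}=o(\ell^6).
\end{equation}
Indeed, for $j\le5$ the late parts belong to $\cW^{13/2}$, by Lemma~\ref{duh}(2). The normal form corrections, $d^7u_B$ and $\jx u_R$ belong to $\cW^7$. The thermal mode enters $J$ with the factor $m^0=O(d^3)$. Finally, \eqref{high} gives $\||\xi|u\|_{L^1(|\xi|>1)}\ls\ell^{27/4-}$.

\emph{Step 3: the resonant wave.} By Lemma~\ref{eig},
\[
\hat n=\sum_{j=\pm1}z_jn^j+O(d^2|z_0|+du_R),\qquad
\hat q=z_0q^0+\sqrt{2/3}\sum_{j=\pm1}z_jn^j+O(d^2u_P+du_R).
\]
Assume first that $\sigma>\frac32$, so that $\delta>0$. By \eqref{R3}, \eqref{fine} and \eqref{PD}, it remains to prove
\begin{equation}\label{res}
\Big\|d^k\Big(n^1I_1+\frac1{4\gamma_1}Z(t,0)\cdot\hat{\mathbf A}\Big)\Big\|_2=o(r_{n,k}).
\end{equation}
Both terms belong to $\cS^{\sigma+5,\,5+}$, so the case $k=0$ is clear. Let $k\ge1$, let $\eta>0$ be small, and put $\mathcal O_R=\{\ell/R\le|\xi|\le R\ell\}$. For large $t$, outside $\mathcal O_R$ we have
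\[
d^k\le R^{-\eta}(\ell^\eta d^{k-\eta}+\ell^{-\eta}d^{k+\eta}).
\]
So this region contributes at most $CR^{-\eta}r_{n,k}$. It suffices to show that, for fixed $R$, the function in parentheses in \eqref{res} is $o(\ell^{\sigma+5})$ in $L^2(\mathcal O_R)$.

We have $Z=e^{\ii s}s^{-3/2}Z_1(x/s^{1/2})$ with $Z_1$ bounded and continuous, while $B_\infty$ is self-similar on the scale $s^{1/4}$. By dominated convergence, $\|(Z-Z(s,0))\times B_\infty\|=o(\ell^{\sigma+6})$. With \eqref{PJ} and \eqref{prof} for $B$, this gives
\[
\|J\times B-\im Z(s,0)\times B_\infty\|=o(\ell^{\sigma+6}).
\]
On $\mathcal O_R$ we have $\int_{t/2}^t|e^{\lambda_1(t-s)}|\dd s=O(\ell^{-2})$ and $n^1=O(\ell)$. Hence we may replace $J\times B$ by $\im Z(s,0)\times B_\infty$ in $I_1$.

Let $\Phi(s)=s^{-3/2}\hat B_\infty(s)$. On $\mathcal O_R$ and for $t/2\le s\le t$, we have $|\Phi(s)|+t|\Phi'(s)|\ls|\Phi(t)|$. An integration by parts gives
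\[
\int_{t/2}^te^{\lambda_1(t-s)}e^{\pm\ii s}\Phi(s)\dd s=\frac{e^{\pm\ii t}\Phi(t)+o(|\Phi(t)|)}{\pm\ii-\lambda_1}.
\]
Here $\ii-\lambda_1=\gamma_1|\xi|^2(1+o(1))$, while $|\ii+\lambda_1|\ge1$. So only the upper sign matters. By Lemma~\ref{eig}(1) and \eqref{compl}, $n^1m^1=-\frac12\xi+O(d^2)$. Up to $o(\ell^{\sigma+5})$ in $L^2(\mathcal O_R)$, we conclude that
\[
n^1I_1=-\frac{\xi\cdot\big(Z(t,0)\times\hat B_\infty\big)}{4\ii\gamma_1|\xi|^2}=-\frac1{4\gamma_1}Z(t,0)\cdot\frac{\ii\xi\times\hat B_\infty}{|\xi|^2}.
\]
This proves \eqref{res}.

\emph{Step 4: the case $\sigma=\frac32$.} The proof of \eqref{res} is unchanged, but now $\delta=0$. In Steps 4 and 5 of the proof of Theorem~\ref{T1}, every error term other than the $Q_i$ satisfies its bound with $\frac14$ in place of $\delta$. By \eqref{PB},
\[
\|d^ku_B\|_2\le(C\|h\|_\infty+o(1))\ell^{3/2+k}+O(\ell^{\Lambda-}).
\]
The proof of Lemma~\ref{prod} then gives
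\[
\|d^kQ_i\|_2\le(C\|h\|_\infty^2+o(1))\ell^{9/2+i+k}+O(\ell^{\Lambda-}),
\]
with $C$ independent of the data. The $Q_i$ enter the errors in \eqref{R3} and \eqref{fine} linearly and, up to exponentially small terms, only through times $s\ge t/2$. So they contribute at most $C\|h\|_\infty^2\ell^{13/2+k}+o(r_{\phi,k})$ to $\|\nabla^k\phi\|$ for $\phi=n,q$. This completes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{T3}]
(1) Each $\phi_\infty$ is the sum of an outer part, built from $Z$ and $\Theta$, and an inner part, built from $B_\infty$ or $n_{\rm res}$. For $\phi=B$ there is no outer part. After applying $\nabla^k$, each part equals a power of $t$ from \eqref{rates} times an $L^2$-preserving dilation of a function that depends continuously on the phase $e^{\ii t}$. The dilation factors are $t^{1/2}$ and $t^{1/4}$, so the two parts are asymptotically orthogonal. By Theorem~\ref{T2}, it suffices to check that neither part vanishes for any value of the phase.

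The assumption on $\mathbf a$ gives $|\re(c\,\mathbf a)|\gtrsim|c|$ for $c\in\mathbb C$. The multipliers defining $Z$ are even in $\xi$. So the longitudinal part of $\re Z$ has transform $P_\parallel\re(e^{\ii t-\gamma_1|\xi|^2t}\mathbf a)\not\equiv0$, and likewise for $\im Z$. This settles the outer parts of $E,m,n$. The outer part of $q$, and the odd part in $v$ of that of $g$, are nonzero because $\mathbf e\ne0$.

The inner parts of $B,m,g,E$ are nonzero because $B_\infty\ne0$ is divergence free. For $n_{\rm res}$, note that
\[
Z(t,0)=e^{\ii t}(4\pi t)^{-3/2}\big(\tfrac13\gamma_1^{-3/2}+\tfrac23\gamma_2^{-3/2}\big)\mathbf a.
\]
Both numbers $\gamma_l^{-3/2}$ have positive imaginary part, since $-\frac\pi2<\arg\gamma_l<0$. Hence $|\re(\gamma_1^{-1}Z(t,0))|\gtrsim t^{-3/2}$, and $n_{\rm res}\not\equiv0$ by the assumption on $\mathbf A$.

For $\phi\in\{E,n,q\}$ and $k\le1$, the outer part dominates both the inner part and the additional error in Theorem~\ref{T2}. This proves the last claim of (1).

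(2) Take $\varphi_1,\varphi_2\in C_c^\infty(\R^3_x)$ with disjoint supports and integral one, with $\varphi_1$ even. Take $\zeta\in C_c^\infty(\R^3_v)$ with density $0$, momentum $e_2$, energy $1$ and $\Sigma(\zeta)\ne0$. For small $\epsilon>0$ put
\[
f_0=\epsilon(\partial_1\varphi_1\sqrt M+\varphi_2\zeta),\qquad E_0=\epsilon\varphi_1e_1.
\]
Then $\nabla\cdot E_0=n_0$ and $M+\sqrt Mf_0\ge0$. We choose $B_0$ as follows.
\begin{itemize}
\item If $\sigma=\frac52$, let $B_0=0$. Then $h=\ii\epsilon\,\xi\times e_2$.
\item If $\sigma=\frac72$, let $B_0=-\nabla\times m_0$. Then $E_0\times B_0=0$ and $\Omega_0=0$.
\item Otherwise let $B_0=-\nabla\times m_0+B'$, where $\hat B'=e^{-|\xi|^2}h$ and $h=\ii\epsilon^2|\xi|^{\sigma-5/2}\xi\times e_3$. Then $\Omega_0=B'+\nabla\times(E_0\times B')$. Since $E_0\times B'$ is odd and compactly supported, $\hat\Omega_0=h+O(|\xi|^2)$. The dyadic piece of $B'$ at frequency $\rho\le1$ has $L^1$ norm $O(\rho^{\sigma-3/2})$, so $B'$ is integrable if $\sigma>\frac32$.
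\end{itemize}
In every case \eqref{hyp} and \eqref{hyp2} hold, and $A_0\ls\epsilon$. By \eqref{conv},
\[
\mathbf a=\epsilon(e_1+\ii e_2)+O(\epsilon^2),\qquad\mathbf e\ge\epsilon,\qquad\mathbb M=\epsilon\Sigma(\zeta)+O(\epsilon^2)\quad\text{if }\sigma=\tfrac72.
\]
As $\Sigma(\zeta)$ is traceless, in the last case the symmetric matrix $\mathbb M$ is not a multiple of the identity.

The function $\hat{\mathbf A}$ is a nonvanishing radial multiple of $P_\perp e_2$, $P_\perp\mathbb M\xi$ or $P_\perp e_3$. For $\mathbf b\ne0$, the irreducible polynomial $|\xi|^2$ divides neither $(\mathbf b\cdot\xi)\xi_l$ nor $(\mathbf b\cdot\xi)(\xi\cdot\mathbb M\xi)$. So $\mathbf b\cdot\mathbf A\not\equiv0$, and part (1) applies when $\sigma>\frac32$.

When $\sigma=\frac32$, the proof of (1) gives $\|\nabla^kn_{\rm res}\|\ge c\epsilon^3t^{-13/8-k/4}$. The additional error in Theorem~\ref{T2} is at most $C\epsilon^4t^{-13/8-k/4}$. Hence \eqref{two} holds in this case too, for small $\epsilon$.
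\end{proof}

\end{document}
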